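\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Gor}{\mathrm{Gor}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lo}{low}
\DeclareMathOperator{\hi}{top}
\DeclareMathOperator{\wt}{wt}

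\begin{document}

\title{Connected components of moduli of Gorenstein curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected components of the space of complex Gorenstein curve singularities with given normalization and conductor. There are at most three. The list coincides with the Kontsevich--Zorich list for strata of holomorphic differentials, even though the singularities need not be smoothable. Every component contains a smoothable singularity. We deduce that the Kontsevich--Zorich classification remains true for differentials on reduced Gorenstein curves, and that the stack of reduced connected Gorenstein curves of any given genus is connected.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The moduli stack of smooth curves is an open substack of the stack of all proper curves, whose geometry is the subject of several open problems \cite[\S 6]{AHL}. Mumford \cite{MumfordIV} found reduced curves that are not limits of smooth ones, so the locus of reduced curves is in general reducible. Bozlee \cite{Bozlee} proved that the stack of reduced connected curves of given genus is nevertheless connected. His proof varies the singularities while fixing the normalization, using Ishii's moduli of subalgebras \cite{Ishii}.

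We consider the same question for Gorenstein curves. The Gorenstein condition is open but not closed, so it can be lost in such a variation. Nonsmoothable Gorenstein singularities exist as well, by St\"ohr's examples of symmetric semigroups that are not Weierstrass semigroups \cite{Torres}. We obtain the following results.
\begin{itemize}
\item We find all connected components of the space of Gorenstein singularities with fixed normalization and conductor.
\item We show that a stratum of holomorphic differentials keeps the same connected components when arbitrary reduced Gorenstein singularities are allowed away from the zeros.
\item We show that the stack of reduced connected Gorenstein curves of genus $g$ is connected.
\end{itemize}

\subsection{Singularities with fixed conductor}\label{SS:intro-local}
A \emph{signature} of genus $g\geq 1$ is a nonempty tuple $\mu=(m_1,\dots,m_r)$ of nonnegative integers with sum $2g-2$. Let $\Gor_\mu$ be the set of local Gorenstein subalgebras
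\[
R\subset \widetilde R=\prod_{i=1}^r\C[[t_i]]
\qquad\text{with conductor}\qquad
\fc=\prod_{i=1}^r t_i^{m_i+2}\C[[t_i]].
\]
It is a locally closed subset of a Grassmannian. Every reduced Gorenstein curve singularity other than the node occurs in some $\Gor_\mu$ (see \ref{L:criterion} and \ref{L:node}).

We call $\mu$ \emph{even} if all the $m_i$ are even. We call $\mu$ \emph{special} if $g\geq 4$ and the nonzero entries of $\mu$ are $(2g-2)$ or $(g-1,g-1)$. In Section \ref{S:invariants} we define the \emph{parity} of a point of $\Gor_\mu$ when $\mu$ is even, and say what it means for a point to be \emph{hyperelliptic} when $\mu$ is special. Set
\[
n(\mu)=1+\varepsilon_1+\varepsilon_2,
\]
where $\varepsilon_1=1$ if $\mu$ is even and $g\geq 3$, where $\varepsilon_2=1$ if $\mu$ is special, and where each is $0$ otherwise.

\begin{thm}\label{T:local}
The space $\Gor_\mu$ has exactly $n(\mu)$ connected components. They are distinguished by parity and hyperellipticity, and each of them contains a smoothable singularity.
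\end{thm}

Gorenstein singularities have been listed explicitly in genus one by Smyth \cite{Smyth} and in genus two and three by Battistella \cite{Bat2,Bat3}, who related his genus three list to the components of strata of differentials. Chen and Yu \cite{ChenYu} attach a graded Gorenstein singularity to a differential on a smooth curve of any genus. We use their construction to produce the smoothable points in \ref{T:local}. The main work is to connect an arbitrary singularity to one of these.

\subsection{Differentials on Gorenstein curves}\label{SS:intro-strata}
A \emph{differential of signature $\mu$} is a tuple $(C,\{p_i\}_{i=1}^r,\eta)$, where $C$ is a Gorenstein curve of genus $g$, the $p_i$ are distinct smooth points, and
\[
\eta:\sO_C\Big(\sum m_ip_i\Big)\xrightarrow{\ \sim\ }\omega_C .
\]
We also regard $\eta$ as a section of $\omega_C$. When all the $m_i$ are positive, let $\cH^{\Gor}(\mu)$ be the stack of such tuples, modulo renumbering of zeros of equal order. The open substack $\cH(\mu)$ where $C$ is smooth is the usual stratum. Kontsevich and Zorich \cite{KZ} proved that it has $n(\mu)$ connected components.

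\begin{thm}\label{T:strata}
The inclusion $\cH(\mu)\subset\cH^{\Gor}(\mu)$ induces a bijection on connected components.
\end{thm}

\subsection{The stack of Gorenstein curves}
Applying \ref{T:local} at each singular point gives the Gorenstein counterpart of Bozlee's theorem.

\begin{thm}\label{T:stack}
Every Gorenstein curve is a fiber of a family of Gorenstein curves over a connected base which has constant normalization and conductor and has a smoothable fiber. Consequently the stack of Gorenstein curves of genus $g$ is connected. So are its open substacks of integral curves and, for $g\geq2$, of curves with ample dualizing sheaf.
\end{thm}

\subsection{A word on the method}
Although $\Gor_\mu$ is not proper in general, it is swept out under changes of coordinates by a projective variety $Z$, obtained by fixing a generator of the dualizing module. The points of $Z$ are Lagrangian subalgebras of $\widetilde R/\fc$. Giving $t_i$ the fractional degree $1/(m_i+1)$ makes the generator homogeneous on all branches at once, and defines a $\Gm$-action on $Z$.

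We then pass from one fixed point to another while increasing a numerical weight, following the general pattern of Hartshorne's connectedness theorem \cite{HarConn}. Two explicit moves suffice, and the fixed points to which neither applies form three families. For monomial curves, a related classification of those without deformations of positive weight is due to Rim and Vitulli \cite{RV}. The count of components does not use \cite{KZ}. That theorem enters only when we compare with smooth curves.

\subsection{Organization of the paper}
Section \ref{S:lagrangian} introduces $Z$, and Section \ref{S:invariants} shows that parity and hyperellipticity are locally constant. Section \ref{S:moves} contains the two moves and the count of components. Section \ref{S:differentials} relates differentials to points of $Z$ and completes the proof of \ref{T:local}. Theorems \ref{T:strata} and \ref{T:stack} are proved in Section \ref{S:global}.

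\subsection{Notation and conventions}\label{SS:conventions}
We work over $\C$; Theorem \ref{T:local} can fail in positive characteristic (see \ref{R:charp}). A \emph{curve} is a reduced connected projective scheme of dimension one, and \emph{genus} means arithmetic genus. Subsets of Grassmannians carry their reduced structure. Connectedness may be tested in either the Zariski or the analytic topology.

A subspace $M$ of a nondegenerate quadratic space is \emph{Lagrangian} if $M=M^\perp$. In a nonzero space of even dimension the Lagrangians form two connected families, which are interchanged by any reflection. The family of $M$ is determined by the parity of $\dim(M\cap M_0)$, for a fixed Lagrangian $M_0$.

\section{Gorenstein singularities as Lagrangian subalgebras}\label{S:lagrangian}

This section rewrites the Gorenstein condition as linear algebra and reduces the study of $\Gor_\mu$ to that of a projective variety.

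\begin{pg}\label{P:algebra}
Fix a signature $\mu$ of genus $g$, and put
\[
f_i=m_i+1,\qquad \delta=g-1+r,\qquad
A=\widetilde R/\fc=\prod_{i=1}^r\C[t_i]/(t_i^{f_i+1}).
\]
Then $\dim A=2\delta$. We grade $A$ by $\deg t_i=1/f_i$, so that its degrees lie in $[0,1]$. For a graded subspace $M$ we write $M_w$, $M_{<w}$, $M_{>w}$ for the evident parts. The radical of $A$ is $A_{>0}$, and a subalgebra $B\subset A$ is local if and only if $B\subset\C+A_{>0}$.

Let $\lambda:A\to\C$ be the sum over $i$ of the coefficients of $t_i^{f_i}$. In other words,
\[
\lambda(x)=\sum_{i=1}^r\Res\Big(x_i\,\frac{dt_i}{t_i^{f_i+1}}\Big).
\]
The symmetric form $\lambda(xy)$ pairs $A_w$ perfectly with $A_{1-w}$. Orthogonals are taken for this form. We set $A_1^0=A_1\cap\ker\lambda=(\C+A_{>0})^\perp$.
\end{pg}

\begin{pg}
Let $R\subset\widetilde R$ be a local subalgebra of finite codimension. By Rosenlicht's description \cite[Ch.~IV]{Serre}, the dualizing module $\omega_R$ consists of the tuples $\alpha$ of meromorphic forms such that $\sum_i\Res(x_i\alpha_i)=0$ for all $x\in R$. The ring $R$ is Gorenstein if and only if $\omega_R=R\alpha$ for some $\alpha$.

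In that case $R$ is its own orthogonal for the pairing $\sum\Res(xy\alpha)$ on $\prod\C((t_i))$. Hence the conductor of $R$ is the orthogonal of $\widetilde R$. This is $\prod t_i^{c_i}\C[[t_i]]$, where $c_i$ is the order of the pole of $\alpha_i$.
\end{pg}

\begin{lem}\label{L:criterion}
The map $R\mapsto B=R/\fc$ identifies $\Gor_\mu$ with the set of local subalgebras $B\subset A$ of dimension $\delta$ such that $\lambda(uB)=0$ for some unit $u\in A$. This set is locally closed in the Grassmannian of $A$.
\end{lem}
\begin{proof}
If $R\in\Gor_\mu$, a generator of $\omega_R$ has the form $(u_i\,dt_i/t_i^{f_i+1})_i$ with $u$ a unit. Then $B$ is Lagrangian for the form $\lambda(uxy)$, so $\dim B=\delta$ and $\lambda(uB)=0$.

Conversely, let $B$ be a subalgebra of dimension $\delta$ with $\lambda(uB)=0$. It is isotropic for the form $\lambda(uxy)$, hence Lagrangian. Its preimage $R$ therefore has $\omega_R=R\cdot(u_i\,dt_i/t_i^{f_i+1})_i$, and so $R$ is Gorenstein with conductor $\fc$.

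Being a local subalgebra is a closed condition on $B$, and the existence of a unit in $B^\perp$ is an open condition.
\end{proof}

\begin{lem}\label{L:node}
A reduced Gorenstein curve singularity is either a node or belongs to $\Gor_\mu$ for some signature $\mu$.
\end{lem}
\begin{proof}
Let $\alpha$ generate $\omega_R$, with pole orders $c_i$. The conductor lies in the maximal ideal, so all $c_i\geq1$.

Suppose $c_1=1$. The residues of $\alpha$ sum to zero, so $r\geq2$. The form $(dt_1/t_1,-dt_2/t_2,0,\dots,0)$ lies in $\omega_R$, and so equals $x\alpha$ with $x\in R$. Here $x_1(0)\neq0$, so $x$ is a unit. Thus $r=2$ and $c_1=c_2=1$, and $R$ is a node.

Otherwise all $c_i\geq2$. The sum of the $c_i$ is even, since $R$ modulo its conductor is Lagrangian. So we may take $m_i=c_i-2$.
\end{proof}

\begin{defn}
Let $Z\subset\Gor_\mu$ be the set of local subalgebras $B\subset A$ of dimension $\delta$ with $\lambda(B)=0$. Equivalently, $Z$ is the set of Lagrangian local subalgebras of $A$.
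\end{defn}

The set $Z$ is closed in the Grassmannian, hence projective. Every $B\in Z$ contains $A_1^0$.

Let $G$ be the group of automorphisms of $A$ preserving each factor. It is connected and acts on $\Gor_\mu$. Let $\Gamma\subset G$ be the finite group of substitutions $t_i\mapsto\zeta_it_i$ with $\zeta_i^{f_i}=1$. It preserves $\lambda$, and so acts on $Z$.

\begin{lem}\label{L:normalform}
Every point of $\Gor_\mu$ has an analytic neighborhood $U$ with a holomorphic map $\gamma:U\to G$ such that $\gamma(B)\cdot B\in Z$ for all $B\in U$. In particular, every connected component of $\Gor_\mu$ meets $Z$.
\end{lem}
\begin{proof}
On a small $U$ choose a unit $u\in B^\perp$ depending holomorphically on $B$. Represent $u_i$ by a polynomial of degree at most $f_i$. Integrating and taking an $f_i$-th root, we can write
\[
u_i\frac{dt_i}{t_i^{f_i+1}}=\frac{ds_i}{s_i^{f_i+1}}+\rho_i\frac{dt_i}{t_i},
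\]
where $s_i$ is a uniformizer depending holomorphically on $B$.

For $x\in B$ the values $x_i(0)$ are all equal, and $\sum\rho_i=\lambda(u)=0$. Therefore
\[
\sum_i\Res\big(x_i\,ds_i/s_i^{f_i+1}\big)=\lambda(ux)=0.
\]
We take $\gamma(B)$ to be the automorphism sending $s_i$ to $t_i$.
\end{proof}

\begin{pg}\label{P:flow}
Fix a common multiple $N$ of the $f_i$, and let $s\in\Gm$ act on $A_w$ by $s^{Nw}$. This action is by algebra automorphisms and rescales $\lambda$, so it preserves $Z$. Its fixed points are the graded subalgebras.

For $B\in Z$ let $\lo(B)$ and $\hi(B)$ be the limits of $s\cdot B$ as $s\to0$ and $s\to\infty$. They are spanned by the terms of lowest and of highest degree, respectively, of the elements of $B$. Since $Z$ is closed, both are graded points of $Z$, and they lie in the same connected component as $B$.
\end{pg}

\section{Parity and hyperellipticity}\label{S:invariants}

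We now define the two invariants appearing in \ref{T:local} and check that they are locally constant. The first is modeled on Mumford's treatment of theta characteristics \cite{MumfordTheta}.

\begin{defn}
Suppose $\mu$ is even. The \emph{parity} of $B\in\Gor_\mu$ is the class modulo $2$ of the dimension of the image of $B$ in $A/A_{>1/2}$.
\end{defn}

\begin{defn}\label{D:hyp}
Suppose $\mu$ is special, and number the branches so that its nonzero entries come first. Set
\[
w_0=\begin{cases}2/(2g-1)&\text{if }\mu=(2g-2,0,\dots,0),\\ 1/g&\text{if }\mu=(g-1,g-1,0,\dots,0).\end{cases}
\]
We say $B\in\Gor_\mu$ is \emph{hyperelliptic} if $B\not\subset\C+A_{>w_0}$.
\end{defn}

Note that $w_0<1/3$, because $g\geq4$. By \emph{the invariants} of $B$ we mean whichever of parity and hyperellipticity are defined for $\mu$.

\begin{pg}\label{P:a}
Let $\mu$ be special. Suppose $a\neq0$ is homogeneous of degree in $(0,w_0]$ and $\lambda(a^j)=0$ for all $j$. Then, up to a scalar,
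\begin{equation}\label{E:a}
a=t_1^2,\qquad\text{respectively}\qquad a=t_1+ct_2\ \text{ with }c^g=-1,
\end{equation}
in the two cases of \ref{D:hyp}. For such an $a$ the algebra $B_a=\C[a]+A_1^0$ has dimension $g+r-1=\delta$. It is therefore a hyperelliptic point of $Z$.
\end{pg}

\begin{lem}\label{L:hyp}
Every hyperelliptic point of $Z$ is one of the algebras $B_a$.
\end{lem}
\begin{proof}
Let $B\in Z$ be hyperelliptic. Then $\lo(B)$ contains an element $a$ as in \eqref{E:a}, and so $\lo(B)=B_a$.

Choose a graded complement $U$ of $B_a$ in $A$. The lowest term of a nonzero element of $B$ lies in $B_a$. It follows that $B\cap U=0$, and that $B$ contains an element $a+x$ with $x\in U_{>w_0}$.

Suppose $x\neq0$, and let $x_v$ be its lowest term, of degree $v$. Since $x_v\notin B_a=B_a^\perp$, there is a $j\geq0$ with $jw_0+v=1$ and $\lambda(a^jx_v)\neq0$. In the expansion of $(a+x)^{j+1}$, every term other than $a^{j+1}$ and $(j+1)a^jx_v$ has degree greater than $1$. Thus
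\[
\lambda\big((a+x)^{j+1}\big)=(j+1)\lambda(a^jx_v)\neq0,
\]
contradicting $\lambda(B)=0$. Hence $a\in B$, and $B=B_a$.
\end{proof}

\begin{prop}\label{P:constant}
The invariants are locally constant on $\Gor_\mu$.
\end{prop}
\begin{proof}
The ideals $A_{>w}$ are stable under $G$, so $G$ preserves both invariants. By \ref{L:normalform} it is enough to work on $Z$.

If $\mu$ is even then $A_{1/2}=0$, so $A_{>1/2}$ is Lagrangian. The parity of $\dim(B\cap A_{>1/2})$ is then locally constant by \ref{SS:conventions}.

If $\mu$ is special, the hyperelliptic locus in $Z$ is open by definition. It is finite by \ref{L:hyp}, and hence also closed.
\end{proof}

\section{Connecting the graded singularities}\label{S:moves}

The goal of this section is to prove that there are no other invariants.

\begin{prop}\label{P:main}
The invariants take exactly $n(\mu)$ values on $Z$. If $B,B'\in Z$ have the same invariants, then $B$ and $\gamma B'$ lie in the same connected component of $Z$ for some $\gamma\in\Gamma$.
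\end{prop}

The proof is completed after \ref{P:types}.

\begin{defn}
The \emph{weight} of a graded point $B\in Z$ is $\wt(B)=\sum_ww\dim B_w$. We call $B$ \emph{terminal} if the only $B'\in Z$ with $\lo(B')=B$ is $B$ itself.
\end{defn}

\begin{lem}\label{L:terminal}
Every connected component of $Z$ contains a terminal point.
\end{lem}
\begin{proof}
The component contains graded points by \ref{P:flow}, and their weights form a finite set. Let $B$ be one of largest weight.

Suppose that $\lo(B')=B$ and $B'\neq B$. Then $B'$ is not graded, so a generator of $\bigwedge^\delta B'\subset\bigwedge^\delta A$ is not homogeneous. Its lowest and highest terms have degrees $\wt(B)$ and $\wt(\hi(B'))$. Hence $\wt(\hi(B'))>\wt(B)$, contrary to the choice of $B$.
\end{proof}

\subsection{The two moves}
Let $B\in Z$ be graded, with maximal ideal $\fm=B_{>0}$. Both moves rely on the fact that the product of two elements of $A_{>1/2}$ is zero.

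\begin{lem}\label{L:move1}
If $\dim(\fm/\fm^2)_{<1/2}\geq2$, then $B$ is not terminal.
\end{lem}
\begin{proof}
Write $\fm=\C a\oplus\C b\oplus I$, where $a$ and $b$ are homogeneous of degrees less than $1/2$ and $I$ is a graded subspace containing $\fm^2$. Choose homogeneous elements $a^*,b^*\in A$ of degrees $1-\deg a$ and $1-\deg b$, orthogonal to $\C\oplus I$, with
\[
\lambda(aa^*)=\lambda(bb^*)=1,\qquad\lambda(ab^*)=\lambda(ba^*)=0.
\]
Both lie in $A_{>1/2}$. Set
\[
\fm'=\C(a+b^*)+\C(b-a^*)+I,\qquad B'=\C+\fm'.
\]
The lowest terms of elements of $B'$ span $B$, and $\dim B'=\delta$.

The subspace $B'$ is isotropic. The only pairing in which nonzero terms appear is
\[
\lambda\big((a+b^*)(b-a^*)\big)=-\lambda(aa^*)+\lambda(b^*b)=0.
\]
So $B'$ is Lagrangian.

For $x,y,z\in\fm'$ the product $xyz$ lies in $\fm^3+a^*\fm^2+b^*\fm^2$, on which $\lambda$ vanishes. Also $\lambda(xy)=0$. Therefore $xy\in B'^\perp=B'$, and so $B'\in Z$ with $\lo(B')=B$. Finally $b^*\notin B$, because $\lambda(bb^*)\neq0$. Hence $B'\neq B$.
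\end{proof}

\begin{example}
Take $\mu=(10)$ and $B=\C[t^4,t^5]\subset\C[t]/(t^{12})$. The proof gives $B'=\C[t^4+t^6,\,t^5-t^7]$. The algebra $\hi(B')$ is spanned by $1,t^6,t^7,t^8,t^9,t^{10}$.
\end{example}

\begin{lem}\label{L:move2}
Suppose that $B_{<1/2}$ is spanned by powers of a nonzero homogeneous element $a\in B$ of degree $w\in(0,1/2)$. If $B_{<1-w}$ is not spanned by powers of $a$, then $B$ is not terminal.
\end{lem}
\begin{proof}
We first deform $a$, and then build a subalgebra around the deformed element. Note that $a^j\neq0$ whenever $jw\leq1$.

Let $q$ be the number of integers $j\geq1$ with $jw<1$. It is also the number of powers of $a$, including $1$, of degree less than $1-w$. Let $U$ be a graded complement of $B_{>w}$ in $A_{>w}$. Since $B$ is Lagrangian, $U$ is dual to $B_{<1-w}$. So $\dim U>q$ by hypothesis.

The $q$ polynomial functions
\[
x\longmapsto\lambda\big((a+x)^j\big),\qquad 1\leq j\leq q,
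\]
on $U$ all vanish at $0$. They therefore have a common zero $x\neq0$. Put $a'=a+x$, so that $a'\notin B$. For $j>q$ we have $a'^j=a^j$ for reasons of degree. Hence $\lambda$ vanishes on $\C[a']$.

The subspace $J=B_{1/2}\oplus A_{>1/2}$ is Lagrangian. It satisfies $A_{>0}J\subset J$ and $J\cdot J\subset A_1^0$. Define
\[
Y=J\cap\C[a']^\perp,\qquad B'=\C[a']+Y.
\]
We have $a'Y\subset Y$ and $Y\cdot Y\subset A_1^0\subset Y$. So $B'$ is a local subalgebra, and $\lambda(B')=0$.

Let $e$ be the number of integers $j\geq0$ with $jw<1/2$. The elements $1,a',\dots,a'^{\,e-1}$ are independent modulo $J$, and all higher powers of $a'$ lie in $Y$. Thus $\dim Y=\delta-e$ and
\[
B'=\langle1,a',\dots,a'^{\,e-1}\rangle\oplus Y.
\]
This shows that $B'\in Z$. It also shows that $\lo(B')_{<1/2}=B_{<1/2}$ and $\lo(B')_{1/2}\subset B_{1/2}$. Since $\lo(B')$ and $B$ are both graded Lagrangians, they are equal. As $a'\notin B$, we have $B'\neq B$.
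\end{proof}

\subsection{The three types}\label{SS:types}
We describe three families of graded points of $Z$.

\smallskip\noindent\emph{Type I.} For a Lagrangian $\Lambda\subset A_{1/2}$, take
\[
B=\C\oplus\Lambda\oplus(A_{>1/2}\cap\ker\lambda).
\]
The space $A_{1/2}$ has the orthonormal basis $t_i^{f_i/2}$, indexed by the $i$ with $m_i$ odd. Its dimension is even, so this family is nonempty for every $\mu$.

\smallskip\noindent\emph{Type II.} Suppose $\mu$ is even and $g\geq2$. Put $f=\max f_i$ and $w=(f-1)/2f$. Then $w\geq1/3$, and $w$ is the largest degree below $1/2$ that occurs in $A$. For a nonzero $a\in A_w$ with $\lambda(a^3)=0$, take
\[
B=\C\oplus\C a\oplus\big(A_{>1/2}\cap\{1,a\}^\perp\big).
\]
This is Lagrangian. It is a subalgebra, because $a^2$ lies in the last summand and $a$ multiplies that summand into $A_1^0$.

If $f\geq5$ the condition $\lambda(a^3)=0$ is automatic, and the family is parametrized by the projective space of $A_w$. If $f=3$ it is parametrized by the Fermat cubic in $\bP^{g-2}$. So it is nonempty exactly when $g\geq3$.

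\smallskip\noindent\emph{Type III.} For $\mu$ special, take the algebras $B_a$ of \ref{P:a}.

\begin{lem}\label{L:families}
The group $\Gamma$ acts transitively on the connected components of each of the three families.
\end{lem}
\begin{proof}
The family of type I is a point if $A_{1/2}=0$. Otherwise choose $i$ with $f_i$ even. Multiplying $t_i$ by a primitive $f_i$-th root of unity acts on $A_{1/2}$ as a reflection, and so interchanges the two families of Lagrangians.

The family of type II, when nonempty, is connected unless $f=g=3$. In that case it consists of three points, which $\Gamma$ permutes transitively. For type III the claim is clear from \eqref{E:a}.
\end{proof}

\begin{prop}\label{P:types}
Every terminal point of $Z$ is of type I, II, or III.
\end{prop}
\begin{proof}
Let $B$ be terminal. If $B_{<1/2}=\C$, then $B$ is of type I, since it is a graded Lagrangian. Otherwise \ref{L:move1} and \ref{L:move2} give a homogeneous element $a$ of degree $w\in(0,1/2)$ whose powers span $B_{<1-w}$.

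Let $A'$ be the part of $A$ in degrees strictly between $w$ and $1-w$. It is a nondegenerate quadratic space, and $B\cap A'$ is Lagrangian in it. This Lagrangian has as a basis the $a^j$ with $1<j<1/w-1$. Therefore
\begin{equation}\label{E:count}
\dim A'=2n,\qquad\text{where }n=\lceil1/w\rceil-3\geq0.
\end{equation}

Suppose $n=0$. Then $A_{1/2}=0$, so $\mu$ is even, and $w$ is the largest degree below $1/2$ that occurs in $A$. Thus $B$ is of type II.

Suppose $n\geq1$, so that $w<1/3$. Let $i$ be a branch on which $a$ is nonzero. There $a$ is a multiple of $t_i^p$, with $p=wf_i$. Since $f_i/p>n+2$, we have $f_i\geq(n+2)p+1$. The number of monomials that this branch contributes to $A'$ is
\[
f_i-2p-1\geq np.
\]
By \eqref{E:count} we get $p\leq2$. Observe also that every branch $k$ with $f_k\geq2$ contributes to $A'$, because the interval $[1/3,2/3]$ contains a multiple of $1/f_k$.

If $p=2$ on some branch $i$, that branch accounts for all of $A'$. The other branches then have $f_k=1$, and $f_i=2n+5$. So the only nonzero entry of $\mu$ is $2g-2$, with $g=n+3\geq4$, and $w=w_0$.

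Otherwise $p=1$ on every branch where $a$ is nonzero. Each such branch has $f_i=n+3$ and contributes $n$ monomials. There are at least two of them, since $\lambda(a^{n+3})=0$. So there are exactly two, and the other branches have $f_k=1$. Thus the nonzero entries of $\mu$ are $(g-1,g-1)$, with $g=n+3\geq4$, and again $w=w_0$.

In both cases $\mu$ is special and $B$ is hyperelliptic. By \ref{L:hyp}, $B$ is of type III.
\end{proof}

\begin{proof}[Proof of \ref{P:main}]
By \ref{L:terminal} and \ref{P:types}, every point of $Z$ is connected within $Z$ to a point of one of the three types. Exactly $n(\mu)$ of the types occur. By \ref{P:constant} and \ref{L:families}, it remains to see that different types have different invariants.

For $\mu$ even, $\dim B_{<1/2}$ equals $1$ in type I and $2$ in type II, so these have opposite parity. For $\mu$ special, type III is hyperelliptic, while types I and II are not because $w_0<1/3$.
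\end{proof}

\begin{cor}\label{C:count}
The space $\Gor_\mu$ has exactly $n(\mu)$ connected components, and they are distinguished by the invariants.
\end{cor}
\begin{proof}
Combine \ref{L:normalform}, \ref{P:constant} and \ref{P:main}, and recall that $\Gamma$ lies in the connected group $G$.
\end{proof}

\begin{rem}\label{R:charp}
The proof of \ref{L:hyp} divides by $j+1$, and this use of characteristic zero cannot be avoided. In characteristic $3$, take $\mu=(6)$. The subalgebra $B=k[t^2+t^3]$ of $k[t]/(t^8)$ is spanned by
\[
1,\qquad t^2+t^3,\qquad t^4+2t^5,\qquad t^6,
\]
so it lies in $Z$. Here $\lo(B)=k[t^2]$ is hyperelliptic and $\hi(B)=k[t^3,t^5]$ is not. Thus the singularities $y^2=x^9$ and $y^3=x^5$ lie in the same component in characteristic $3$, but in different components over $\C$.
\end{rem}

\section{The singularity attached to a differential}\label{S:differentials}

Here we compare $Z$ with differentials on projective curves. For smooth curves the construction is that of Chen and Yu \cite{ChenYu}, which extends Pinkham's degeneration to a monomial curve \cite{Pinkham}. We give the arguments because we need them for singular curves too.

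\subsection{Pinching}\label{SS:pinch}
Let $C'$ be a disjoint union of curves. Choose $r$ distinct smooth points with uniformizers $t_i$, so that $\Spec A\subset C'$. Let $\mathscr B\subset A\otimes\sO$ be the tautological subalgebra on $\Gor_\mu$. We may pinch $C'\times\Gor_\mu$ along the finite map $\Spec A\times\Gor_\mu\to\Spec\mathscr B$, as in \cite{Ferrand}.

The structure sheaf of the result is the kernel of the surjection
\[
\sO_{C'\times\Gor_\mu}\longrightarrow(A\otimes\sO)/\mathscr B,
\]
whose target is locally free on $\Gor_\mu$. So we obtain a flat proper family. Its fiber over $B$ is obtained from $C'$ by joining the $r$ points into the singularity $B$.

In particular, take $C'$ to be $r$ copies of $\bP^1$ with coordinates $t_i$, and let $B\in Z$. We get a curve $C_B$ of genus $g$. The points $t_i=\infty$ and the form $(-dt_i/t_i^{f_i+1})_i$ make $C_B$ a differential of signature $\mu$. These differentials form a family over $Z$, and $C_{\gamma B}\simeq C_B$ as differentials for $\gamma\in\Gamma$.

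\begin{pg}\label{P:expansion}
Let $(C,\{p_i\},\eta)$ be a differential of signature $\mu$. Choose local analytic coordinates $z_i$ at $p_i$ with $\eta=z_i^{m_i}dz_i$, and put $t_i=1/z_i$. A regular function $h$ on $C\setminus\{p_1,\dots,p_r\}$ has an expansion in
\[
K=\prod_{i=1}^r\C((t_i^{-1})).
\]
We again set $\deg t_i=1/f_i$, and define $\lambda$ on $K$ as the sum of the coefficients of the $t_i^{f_i}$. The residue theorem for $h\eta$ says that
\begin{equation}\label{E:residue}
\lambda(h)=0.
\end{equation}

The functions of degree at most $w$ form the space
\[
F_w=H^0\Big(C,\sO_C\big(\textstyle\sum\lfloor wf_i\rfloor p_i\big)\Big).
\]
Taking terms of highest degree identifies the associated graded algebra of this filtration with a subalgebra $S$ of $P=\prod\C[t_i]$. We let $B(C)$ be the image of $S$ in $A=P/P_{>1}$. Other choices of the $z_i$ change $B(C)$ by an element of $\Gamma$.
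\end{pg}

\begin{defn}
If $\mu$ is even, the \emph{parity} of the differential is that of $h^0(C,\sO_C(\sum\frac{m_i}2p_i))$. If $\mu$ is special, the differential is \emph{hyperelliptic} if $F_{w_0}\neq\C$. This means that $h^0(2p_1)\geq2$, respectively $h^0(p_1+p_2)\geq2$.
\end{defn}

\begin{lem}\label{L:BC}
The algebra $S$ contains $P_{>1}$. The algebra $B(C)$ is a graded point of $Z$, and it has the same invariants as the differential.
\end{lem}
\begin{proof}
Let $D\geq\sum f_ip_i$ be a divisor supported on the $p_i$. By duality $H^1(C,\sO_C(D))=0$, because $C$ is reduced and connected. It follows that $S_w=P_w$ for $w>1$, and that
\[
\dim B(C)=\dim F_1=h^0\big(\omega_C(\textstyle\sum p_i)\big)=\delta.
\]
We have $S_0=\C$, and $\lambda(B(C))=0$ by \eqref{E:residue}. So $B(C)\in Z$. The statement about invariants follows from the equality $\dim B(C)_{\leq w}=\dim F_w$ for $w\leq1$.
\end{proof}

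\begin{lem}\label{L:degeneration}
Suppose every irreducible component of $C$ contains one of the $p_i$. Then there is a family of differentials of signature $\mu$ over $\bA^1$ whose fiber over $s\neq0$ is $(C,\{p_i\},s^{-N}\eta)$ and whose fiber over $0$ is $C_{B(C)}$. In particular, if $C$ is smooth then the singularity $B(C)$ is smoothable.
\end{lem}
\begin{proof}
Put $b_i=N/f_i$. Let $\widetilde X$ be the blowup of $C\times\bA^1$ along the ideals $(z_i,s^{b_i})$ at the points $(p_i,0)$. Write $\widetilde C$ and $\sigma_i$ for the strict transforms of $C\times\{0\}$ and $\{p_i\}\times\bA^1$. Set $D=\sum f_i\sigma_i$. Then
\[
H^0(\widetilde X,\sO(dD))=\bigoplus_{n\geq0}F_{\min(d,\,n/N)}\,s^n.
\]
This is a free $\C[s]$-module. Its reduction modulo $s$ is $S_{\leq d}$, which is the space of sections of $d\sum f_i\infty_i$ on $C_{B(C)}$.

The divisor $\sum f_ip_i$ is ample on $C$ by hypothesis. So
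\[
X=\Proj\bigoplus_{d\geq0}H^0(\widetilde X,\sO(dD))
\]
is a flat projective family over $\bA^1$, with fiber $C$ over $s\neq0$ and fiber $C_{B(C)}$ over $0$.

The map $\widetilde X\setminus\widetilde C\to X$ is an open immersion on each fiber, hence an open immersion. It misses only the singular point of $C_{B(C)}$. In the coordinate $z_i'=z_i/s^{b_i}$ we have $s^{-N}\eta=(z_i')^{m_i}dz_i'$. So $s^{-N}\eta$ trivializes $\omega_{X/\bA^1}(-\sum m_i\sigma_i)$ away from that one point. The trivialization extends across it because $X$ is a Gorenstein surface.
\end{proof}

We use the theorem of Kontsevich and Zorich in the following form.

\begin{thm}[{\cite[Theorems 1 and 2]{KZ}}]\label{T:KZ}
Let $\mu$ be a signature of genus $g\geq2$ with positive entries. Then $\cH(\mu)$ has exactly $n(\mu)$ connected components, and they are distinguished by parity and hyperellipticity.
\end{thm}

\begin{cor}\label{C:smooth}
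For any signature $\mu$ and any $B\in\Gor_\mu$, there is a differential of signature $\mu$ on a smooth curve which has the same invariants as $B$.
\end{cor}
\begin{proof}
Marking additional points with $m_i=0$ changes neither $n(\mu)$ nor the invariants. So for $g\geq2$, Theorem \ref{T:KZ} shows that differentials on smooth curves realize $n(\mu)$ values of the invariants. The same holds for $g=1$, where $n(\mu)=1$. By \ref{L:BC} all these values occur on $\Gor_\mu$, and by \ref{C:count} no others do.
\end{proof}

\begin{proof}[Proof of \ref{T:local}]
The components were determined in \ref{C:count}. By \ref{C:smooth} and \ref{L:BC}, each of them contains $B(C)$ for some differential on a smooth curve $C$. This singularity is smoothable by \ref{L:degeneration}.
\end{proof}

\section{Global consequences}\label{S:global}

To prove \ref{T:strata} we must also show that the components of $\cH(\mu)$ cannot be joined through singular curves. We begin with this.

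\begin{prop}\label{P:global-constant}
Let $\mu$ have positive entries. Then parity and hyperellipticity are locally constant in families of differentials of signature $\mu$ on Gorenstein curves.
\end{prop}
\begin{proof}
Locally on the base we can choose the coordinates $z_i$ of \ref{P:expansion} in families. The spaces $F_1=H^0(\omega_C(\sum p_i))$ form a vector bundle of rank $\delta$, compatibly with base change.

Suppose $\mu$ is even. Keeping the terms of degree in $[0,1]$ embeds $F_1$ in $A$ as a vector space. The image is Lagrangian, by \eqref{E:residue} applied to products. It meets the Lagrangian $A_{<1/2}$ in $H^0(\sum\frac{m_i}2p_i)$. So parity is locally constant.

Suppose $\mu$ is special, so that $r\leq2$. The hyperelliptic locus is closed by semicontinuity, and we show that it is open. Let $h_0\in F_{w_0}$ be nonconstant on some fiber. By \eqref{E:residue} applied to the powers of $h_0$, we may assume that its highest term is an element $a$ as in \eqref{E:a}.

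Let $\iota$ be the involution of $K$ given by $t_1\mapsto-t_1$, respectively $t_1\leftrightarrow ct_2$. Its ring of invariants is $\C((a^{-1}))$, and $\lambda$ vanishes on this ring. If $e\neq0$ is homogeneous and anti-invariant of degree $v\leq1$, then
\begin{equation}\label{E:anti}
j=(1-v)/w_0\ \text{ is a nonnegative integer, and }\ \lambda(a^je)\neq0.
\end{equation}

Write $h=h_++h_-$ for the decomposition into invariant and anti-invariant parts. Consider the map sending $h\in F_1$ to the terms of $h_+$ of nonnegative degree. Its target is spanned by the $a^j$ with $0\leq jw_0\leq1$, and has dimension $\delta$. On the given fiber the powers of $h_0$ show that the map is bijective. So near that fiber there is a unique section $h$ of $F_1$ mapping to $a$, and on the given fiber $h$ differs from $h_0$ by a constant.

We claim that $h_-=0$ over every Artinian quotient $\Lambda$ of the local ring of the base. We argue by induction on the length of $\Lambda$.

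Suppose $\Lambda=\C$ and $h_-\neq0$. Its highest term $e$ has degree less than $w_0$. With $j$ as in \eqref{E:anti}, the anti-invariant part of $h^{j+1}$ has highest term $(j+1)a^je$. Then $\lambda(h^{j+1})\neq0$, contrary to \eqref{E:residue}.

For the inductive step, take a nonzero $\epsilon\in\Lambda$ annihilated by the maximal ideal. By induction $h_-=\epsilon y$, with $y\in K$ anti-invariant of degree at most $1$. Let $\bar h$ be the reduction of $h$ modulo the maximal ideal. Then \eqref{E:residue} gives
\[
0=\lambda(h^{j+1})=(j+1)\,\epsilon\,\lambda(\bar h^jy)\qquad\text{for all }j\geq0.
\]
If $y\neq0$, this contradicts \eqref{E:anti} for its highest term. The claim follows.

Only finitely many coefficients of $h$ have degree greater than $w_0$. By the claim they vanish on the formal neighborhood of the given point, and hence on an open neighborhood. There $h$ is a nonconstant element of $F_{w_0}$.
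\end{proof}

\begin{proof}[Proof of \ref{T:strata}]
Injectivity follows from \ref{T:KZ} and \ref{P:global-constant}.

For surjectivity, let $(C,\{p_i\},\eta)$ be a point of $\cH^{\Gor}(\mu)$. Mark further smooth points, with order $0$, so that every irreducible component contains a marked point. Call the new signature $\mu'$, and let $Z$ be the variety attached to $\mu'$.

By \ref{C:smooth} there is a differential of signature $\mu'$ on a smooth curve $C'$ which has the same invariants as $B(C)$. By \ref{P:main}, the points $B(C)$ and $\gamma B(C')$ lie in the same component of $Z$ for some $\gamma\in\Gamma$. The families of \ref{L:degeneration} and \ref{SS:p
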